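# A short proof of the detection boundary for multi-sample aligned sparse signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Walther found the detection boundary for sparse signals that are aligned across many sequences, and gave three adaptive tests that attain it. We give a short proof of these results. Impossibility of detection follows from Jensen's inequality and a bound on the Kullback–Leibler divergence of one observation, and the sum of the error probabilities is shown to tend to one. A single normal tail estimate serves the higher-criticism, Berk–Jones and average likelihood ratio tests together. We also correct the original statements in two degenerate situations.

## 1. Introduction

Suppose that many noisy sequences are recorded along one time axis, and that a few of them have raised means over the same unknown interval. Copy number data are the standard example; see Zhang et al. [17] and Jeng, Cai and Li [12]. For sequences of length one this is sparse mixture detection, whose boundary is due to Ingster [11], Donoho and Jin [6] and Cai, Jeng and Jin [2]. Chan and Walther [4] determined how the boundary moves when the number of possible locations is exponential in a power of the number of sequences. They showed that it is attained by penalized scans of the higher-criticism (HC) and Berk–Jones (BJ) [1] statistics, and by an average likelihood ratio (ALR).

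The lower bound in [4] rests on truncated likelihood ratios and Lyapunov's central limit theorem, and the BJ and ALR tests each have their own regime-by-regime expansions. Hu et al. [10] and Xiang and Gao [16] later obtained the same constants in change-point models. In [16], following [10], a direct argument replaces the central limit theorem. Rates in related models are given by Liu, Gao and Samworth [13] and Pilliat, Carpentier and Verzelen [14].

In this paper we reprove Theorems 1–4 of [4] from three observations.

1. A signal placed at one of $M$ locations is undetectable when its Kullback–Leibler divergence is $o(\log M)$. The divergence is additive over the sequences, and is bounded in each regime by one elementary inequality.
2. On every interval, $\mathrm{HC}\le\sqrt s+4\,\mathrm{BJ}/\sqrt s$, where $s$ measures the scale. This passes Type I error control from BJ to HC, and passes power from HC to BJ.
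3. The reciprocal of a mixture likelihood ratio has an explicit mean when the true mixing fraction is changed. Hence the tail estimate that gives the power of HC also gives the power of the ALR.

The first observation is a form of the soft-covering principle of information theory (Han and Verdú [7]), and we prove it with the conditional Jensen step used by Hou and Kramer [9]. For sequences of length one, Cai and Wu [3] likewise reduce the problem to a divergence for one observation, in their case the Hellinger distance. From [4] we keep the union bound under the null and the handling of the integral in the ALR. A different comparison of HC with BJ appears in Appendix B of [4], and our thresholds are variants of those in [4, 6].

The results are stated in Sections 2 and 3, numbered as in [4], and proved in Sections 4 and 5. Appendix A verifies two properties of the scanning sets. Appendix B gives the counterexamples that call for the two corrections. The single-sequence and heteroscedastic extensions in [4] are not treated.

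## 2. Main results

We observe $X_{nt}=\mu_{nt}+Z_{nt}$ for $1\le n\le N$ and $1\le t\le T$, with $Z_{nt}$ i.i.d. $\mathrm N(0,1)$. Under $H_0$ all the means vanish. Under $H_1$ there are $q\ge1$ disjoint intervals $J^{(k)}\subset(0,T]$, of lengths $\ell^{(k)}$, such that

$$
\mu_{nt}=\mu_N^{(k)}I_n^{(k)}\big/\sqrt{\ell^{(k)}}\quad\text{for }t\in J^{(k)},\qquad I_n^{(k)}\sim\operatorname{Bernoulli}(\pi_N^{(k)}),\tag{2.1}
$$

and $\mu_{nt}=0$ elsewhere. The $I_n^{(k)}$ and $Z_{nt}$ are all independent. For an interval $J$ of length $\ell$, define the scores and the scale by

$$
Y_{nJ}=\ell^{-1/2}\sum_{t\in J}X_{nt},\qquad s_J=\log(eT/\ell)\ge1 .
$$

Limits are taken as $N\to\infty$. The number $q$ and all exponents are fixed, while $T$ and the intervals may vary with $N$. We write $a\sim b$ if $a/b\to1$, $a\asymp b$ if $a/b$ and $b/a$ are bounded, and w.h.p. for "with probability tending to one". The upper tail of $\mathrm N(0,1)$ is $\bar\Phi$.

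### 2.1. Detectability of aligned signals

The signal lengths are calibrated by

$$
T/\ell^{(k)}\sim\exp(N^{\zeta^{(k)}}-1),\qquad\zeta^{(k)}\ge0.\tag{2.2}
$$

For $0<\beta<1$ and $\zeta\ge 0$, the boundary of [4] is

$$
b_N(\beta,\zeta)=
\begin{cases}
\sqrt{\log(1+N^{2\beta-1+\zeta})},&\beta\le\frac34(1-\zeta)\quad\text{(Case 1)},\\[2pt]
(x-y)\sqrt{2\log N},&\frac34(1-\zeta)<\beta\le1-\zeta\quad\text{(Case 2)},\\[2pt]
\sqrt{N^{\beta+\zeta-1}},&\beta>1-\zeta\quad\text{(Case 3)}.
\end{cases}\tag{2.3}
$$

Here and below $x=\sqrt{1-\zeta}$ and $y=\sqrt{1-\zeta-\beta}$ in Cases 1 and 2. Thus $\beta=x^2-y^2$, and $0\le y<x/2$ in Case 2.

**Theorem 1.** *For every $k$, assume (2.2) and let $\mu_N^{(k)}=b_N(\beta^{(k)},\zeta^{(k)})$ and $\pi_N^{(k)}=N^{-\beta^{(k)}-\varepsilon^{(k)}}$, where $0<\beta^{(k)}<1$ and $\varepsilon^{(k)}>0$. If $q>1$ and some $\zeta^{(k)}=0$, assume also that $T-\ell^{(k)}\ge T/N$ for that $k$. Then every test satisfies*

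$$
P(\text{Type I error})+\max P(\text{Type II error})\ge1-o(1),
$$

*where the maximum is over the locations of the intervals.*

The conclusion in [4] is that this sum does not tend to zero, and the proof there treats $q=1$. Our extra assumption prevents one long signal from fixing the locations of the others. The theorem is false without an assumption of this kind; see Appendix B.

### 2.2. Optimal detection with the penalized scans

The tests scan over approximating sets of the kind introduced by Walther [15]. For $\nu\ge1$ and integers $r\ge1$, let

$$
d_r=\lfloor Te^{-r}(r\vee\nu)^{-1/2}\rfloor+1 .
$$

Let $B_r$ consist of the intervals in $(0,T]$ whose endpoints are multiples of $d_r$ and whose lengths lie in $(Te^{-r},Te^{1-r}]$. Then $r\le s_J<r+1$ for $J\in B_r$. We consider two choices of the scanning set $B=\bigcup_rB_r$.

* The *original scan*, used in [4], has $\nu=1$ and $r\le\lfloor\log T\rfloor\vee1$.
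* The *refined scan* has $\nu=\log N$ and $r\le\lfloor\log T\rfloor+1$.

The following condition on a signal, with its superscript $k$ omitted, is common to Theorems 2–4.

**Condition (D).** Relation (2.2) holds, $\mu_N=b_N(\beta,\zeta)$ and $\pi_N=N^{-\beta+\varepsilon}$, with $0<\varepsilon\le\beta<1$. If the original scan is used, then either $T=1$, or $\zeta>0$ and $\ell\ge3$.

The last sentence of (D) is absent from [4]. In the cases that it excludes, the original scan need not approximate the signal interval, and at $\zeta=0$ the theorems of [4] are false as stated; see Appendix B. The refined scan covers every case.

We use only two facts about the scans, both checked in Appendix A:

$$
\#B_r\le Nre^{r+1},\tag{2.4}
$$

$$
\text{under (D), } B\text{ contains a subinterval of the signal interval of length}\sim\ell .\tag{2.5}
$$

For an interval $J$, let $p_{(1)}\le\dots\le p_{(N)}$ be the ordered values of $\bar\Phi(Y_{nJ})$. Let

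$$
K(u,t)=u\log\frac ut+(1-u)\log\frac{1-u}{1-t}\quad\text{for }u>t,
$$

and $K(u,t)=0$ otherwise. With $\max\emptyset=-\infty$, define

$$
\mathrm{HC}_J=\max_{n\le N/2:\ p_{(n)}\ge s_J/N}\frac{n/N-p_{(n)}}{\sqrt{p_{(n)}(1-p_{(n)})/N}},\qquad
\mathrm{BJ}_J=N\max_{n\le N/2}K(n/N,p_{(n)}),
$$

$$
\mathrm{PHC}=\max_{J\in B}\big(\mathrm{HC}_J-\sqrt{s_J\log s_J}\big),\qquad
\mathrm{PBJ}=\max_{J\in B}\big(\mathrm{BJ}_J-s_J\log s_J\big).
$$

Let $h_N=(\log N)^2$. We call a test *consistent* if the sum of its two error probabilities tends to zero.

**Theorem 2.** *If some signal satisfies (D) with $\beta<1-\zeta$, then the test that rejects for $\mathrm{PHC}\ge h_N$ is consistent.*

**Theorem 3.** *If some signal satisfies (D), then the test that rejects for $\mathrm{PBJ}\ge h_N$ is consistent.*

## 3. Optimal detection with the ALR test

For $0<\eta<1$ and an interval $J$, let $b=b_N(\eta,\log s_J/\log N)$ and

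$$
\Lambda_J(\eta)=\prod_{n=1}^N\Big[1+N^{-\eta}\big(e^{bY_{nJ}-b^2/2}-1\big)\Big].
$$

With $r$ ranging over the levels of the scan, the ALR of [4] is

$$
A=\frac6{\pi^2}\sum_r\frac1{r^3e^{r+1}}\sum_{J\in B_r}\int_0^1\Lambda_J(\eta)\,d\eta.\tag{3.1}
$$

**Theorem 4.** *If some signal satisfies (D), then $A\to\infty$ in probability, and the test that rejects for $\log A\ge h_N$ is consistent.*

## 4. Proof of Theorem 1

Lemma 1 deals with the unknown location, and Lemma 2 with the normal mixture.

**Lemma 1.** *Let $L_1,\dots,L_M$ be positive and i.i.d. under $P_0$, with mean one and average $\bar L$. Let $D=E_0(L_1\log L_1)$. If $M=1$ and $D\to0$, or if $M\to\infty$ and $D=o(\log M)$, then $E_0\sqrt{\bar L}\to1$.*

*Proof.* Let $P_1$ have density $L_1$ with respect to $P_0$. By symmetry,

$$
1\ge E_0\sqrt{\bar L}=\frac1M\sum_{i=1}^ME_0\big(L_i\bar L^{-1/2}\big)=E_1\bar L^{-1/2}.
$$

If $M=1$, the right side is at least $e^{-D/2}$ by Jensen's inequality.

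Now let $M\to\infty$. Under $P_1$, the variables $L_2,\dots,L_M$ still have mean one and are independent of $L_1$. Jensen's inequality, given $L_1$, yields

$$
E_1\bar L^{-1/2}\ge E_1(1+L_1/M)^{-1/2}.
$$

Since $u\log u\ge-1$, we have $E_1\log^+L_1\le D+1$. Hence $P_1(L_1>\sqrt M)\le2(D+1)/\log M\to0$, and the lower bound tends to one. ∎

**Lemma 2.** *Let $\mu=b_N(\beta,\zeta)$ and $\pi_N=N^{-\beta-\varepsilon}$. For $Z\sim\mathrm N(0,1)$, let $g=e^{\mu Z-\mu^2/2}$ and $f=1+\pi_N(g-1)$. Then*

$$
d:=E(f\log f)=O(N^{\zeta-1-\varepsilon}\log N).
$$

*Proof.* Since $E\log f\le\log Ef=0$, we have $d\le\pi_NE(g\log f)$. Recall that $Eg^{1+a}=e^{a(1+a)\mu^2/2}$.

*Case 1.* From $\log f\le\pi_N(g-1)$,

$$
d\le\pi_N^2(e^{\mu^2}-1)=N^{\zeta-1-2\varepsilon}.\tag{4.1}
$$

*Case 2 with $y>0$.* Let $a=y/(x-y)\in(0,1)$. Then $f^a\le1+(\pi_Ng)^a$, so $a\log f\le(\pi_Ng)^a$. Using $1+a=x/(x-y)$ and $\beta=(x-y)(x+y)$, we get

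$$
ad\le\pi_N^{1+a}e^{a(1+a)\mu^2/2}\le N^{-x(x+y)-\varepsilon}N^{xy}=N^{\zeta-1-\varepsilon}.
$$

*Case 3, and Case 2 with $y=0$.* By convexity, $d\le\pi_NE(g\log g)=\pi_N\mu^2/2$. This equals $N^{\zeta-1-\varepsilon}/2$ in Case 3, and $\beta N^{\zeta-1-\varepsilon}\log N$ when $y=0$. ∎

*Proof of Theorem 1.* We place the signals at random. By disjointness, at most one of them has $\zeta^{(k)}=0$. If there is one, put it at the left end and set $M_k=1$.

Let $R$ be the number of time points that remain. To each signal with $\zeta^{(k)}>0$, allot $M_k=\lfloor R/(q\ell^{(k)})\rfloor$ intervals of length $\ell^{(k)}$ among these points, with all allotted intervals disjoint. Since $T/N\le R\le T$, (2.2) gives $\log M_k\sim N^{\zeta^{(k)}}$. Independently for each $k$, put the signal on one of its intervals, chosen uniformly.

The likelihood ratio of this mixture is $L=\prod_k\bar L^{(k)}$, where $\bar L^{(k)}$ averages the likelihood ratios of the $M_k$ intervals. Under $H_0$ all these likelihood ratios are independent, and each is a product of $N$ independent copies of the corresponding $f$ in Lemma 2. So for the $k$th signal, $D=Nd=o(N^{\zeta^{(k)}})$. Lemma 1 now gives

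$$
\rho:=E_0\sqrt L=\prod_kE_0\sqrt{\bar L^{(k)}}\to1.
$$

For any test, the sum of the Type I error probability and the average Type II error probability is at least

$$
E_0\min(1,L)=1-\tfrac12E_0|L-1|\ge1-\sqrt{1-\rho^2}\to1.
$$

The inequality is Cauchy–Schwarz applied to $|\sqrt L-1|(\sqrt L+1)$. ∎

## 5. Proofs of Theorems 2, 3 and 4

Under $H_1$ we use only the interval $J$ supplied by (2.5). It meets no other signal, so its scores can be written as

$$
Y_n=Z_n+\mu I_n,\qquad\text{where }\mu\sim b_N(\beta,\zeta)\text{ and }s_J\sim N^\zeta.\tag{5.1}
$$

Here the $Z_n$ are $\mathrm N(0,1)$, the $I_n$ are $\operatorname{Bernoulli}(\pi_N)$, and all are independent. A binomial variable with mean at least $N\pi_N/2\to\infty$ exceeds $N\pi_N/4$ w.h.p. Hence, whatever the value of $\mu$,

$$
\#\{n:Y_n\ge\mu\}\ge N\pi_N/4\quad\text{w.h.p.}\tag{5.2}
$$

This will suffice when $\beta\ge1-\zeta$. For smaller $\beta$ we use the following estimate.

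**Lemma 3.** *Let $0<\beta<1-\zeta$ and $\mu\sim b_N(\beta,\zeta)$. Define $t$, $z$ and $\Delta$ by*

$$
t=\bar\Phi(z)=\max\{\bar\Phi(2\mu+1),\,N^{\zeta-1}\log N\},\qquad\Delta=N^{-\beta}[\bar\Phi(z-\mu)-t].
$$

*Then $z\ge\mu+1$ for large $N$, and*

$$
N\Delta^2/(t+\Delta)\ge N^{\zeta-o(1)}.\tag{5.3}
$$

*Proof.* It is enough to show that $\Delta^2/t\ge N^{-x^2-o(1)}$. Indeed $t\ge N^{-x^2}$ then gives $\Delta\ge N^{-x^2-o(1)}$, and $\Delta^2/(t+\Delta)\ge\frac12\min(\Delta^2/t,\Delta)$.

If $2\beta\le x^2$, then $\mu\asymp N^{\beta-x^2/2}$ is bounded, and $z=2\mu+1$ for large $N$. Therefore $\Delta\asymp N^{-\beta}\mu\asymp N^{-x^2/2}$, as required.

Otherwise $\mu\sim m\sqrt{2\log N}$ for some $0<m<x$. For $c>0$ we have $\bar\Phi(u)=N^{-c^2+o(1)}$ exactly when $u\sim c\sqrt{2\log N}$. Hence $z\sim v\sqrt{2\log N}$ with $v=\min(2m,x)>m$, so $z-\mu\to\infty$ and

$$
\Delta^2/t=N^{-2\beta-2(v-m)^2+v^2+o(1)}.
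$$

In Case 1, $m^2=\beta-x^2/2\le x^2/4$ and $v=2m$. In Case 2, $m=x-y>x/2$ and $v=x$. Either way the exponent is $-x^2+o(1)$. ∎

### 5.1. Proofs of Theorems 2 and 3

Differentiation in $t$ shows that, for $u>t$,

$$
K(u,t)=\int_t^u\frac{u-v}{v(1-v)}\,dv\ge\int_t^u\frac{u-v}{v}\,dv\ge\max\Big\{\frac{(u-t)^2}{2u},\ u\log\frac ut-u\Big\}.\tag{5.4}
$$

**Lemma 4.** *For every interval $J$, $\ \mathrm{HC}_J\le\sqrt{s_J}+4\,\mathrm{BJ}_J/\sqrt{s_J}$.*

*Proof.* Write $s=s_J$ and $H=\mathrm{HC}_J$. We may assume that $H>0$. At the maximizing index, $u=n/N$ and $t=p_{(n)}$ satisfy $s/N\le t<u\le\frac12$. Hence $u/t=1+H\sqrt{(1-t)/(Nt)}\le1+H/\sqrt s$. By (5.4),

$$
H^2\le\frac{2N(u-t)^2}t\le4NK(u,t)\,\frac ut\le4\,\mathrm{BJ}_J\,\frac{H+\sqrt s}{\sqrt s}.
$$

The lemma follows because $H-\sqrt s\le H^2/(H+\sqrt s)$. ∎

*Type I errors.* We use the Chernoff–Hoeffding bound [8]:

$$
P\{\operatorname{Binomial}(N,t)\ge n\}\le e^{-NK(n/N,t)}\quad\text{for }t<n/N<1 .
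$$

Given $c>0$ and $n\le N/2$, choose $t$ with $NK(n/N,t)=c$. Then

$$
P_0\{NK(n/N,p_{(n)})\ge c\}=P_0\{p_{(n)}\le t\}\le e^{-c}.
$$

By (2.4) and a union bound over $n$ and $J$,

$$
P_0\{\mathrm{BJ}_J\ge3s_J+3\log N\text{ for some }J\in B\}\le N^{-1}\sum_{r\ge1}re^{1-2r}\to0.
$$

Outside this event, Lemma 4 gives $\mathrm{HC}_J\le13\sqrt{s_J}+12\log N$ for all $J\in B$. The functions $3s-s\log s$ and $13\sqrt s-\sqrt{s\log s}$ are bounded above on $[1,\infty)$. So w.h.p. both PBJ and PHC are at most $12\log N+O(1)<h_N$.

*Type II errors.* The penalties on the interval $J$ of (5.1) are $N^{\zeta/2+o(1)}$ for HC and $N^{\zeta+o(1)}$ for BJ, at most. It therefore suffices to show that, w.h.p.,

$$
\mathrm{HC}_J\ge N^{\zeta/2+\varepsilon/3}\ \text{ when }\beta<1-\zeta,\qquad\mathrm{BJ}_J\ge N^{\zeta+\varepsilon/4}\ \text{ always}.\tag{5.5}
$$

Suppose first that $\beta<1-\zeta$. Take $t$, $z$ and $\Delta$ from Lemma 3, and let $\Delta_1=N^\varepsilon\Delta$. The number $S$ of $p$-values not exceeding $t$ is $\operatorname{Binomial}(N,t+\Delta_1)$, and (5.3) gives

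$$
N\Delta_1^2/(t+\Delta_1)\ge N^{\zeta+\varepsilon-o(1)}.\tag{5.6}
$$

The following three statements hold w.h.p.

1. $S/N\ge t+\Delta_1/2$, by (5.6) and Chebyshev's inequality.
2. $S\le N/2$, because $t+\Delta_1\le\bar\Phi(z-\mu)\le\bar\Phi(1)<\frac12$.
3. Some $p$-value lies in $[t/2,t]$. Indeed the density of $Y_n$ is at least the $\mathrm N(0,1)$ density on $[z,\infty)$, since $z\ge\mu/2$. So this fails with probability at most $e^{-Nt/2}\le N^{-1/2}$.

On these events $s_J/N\le t/2\le p_{(S)}\le t$ for large $N$, and the index $n=S$ is allowed in $\mathrm{HC}_J$. Thus $\mathrm{HC}_J\ge\frac12\Delta_1\sqrt{N/t}$, and (5.6) gives the first bound in (5.5). The second follows from Lemma 4, read as $\mathrm{BJ}_J\ge\frac14\sqrt{s_J}(\mathrm{HC}_J-\sqrt{s_J})$.

Suppose next that $\beta\ge1-\zeta$, and let $n=\lceil N\pi_N/4\rceil\le N/2$. By (5.2), $p_{(n)}\le\bar\Phi(\mu)\le e^{-\mu^2/2}$ w.h.p., and then (5.4) gives

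$$
\mathrm{BJ}_J\ge n\big[\mu^2/2+\log(\pi_N/4)-1\big].
$$

The bracket is asymptotic to $\varepsilon\log N$ if $\beta=1-\zeta$, and to $N^{\beta+\zeta-1}/2$ if $\beta>1-\zeta$. Since $n\ge N^{1-\beta+\varepsilon}/4$, (5.5) holds in both situations. ∎

### 5.2. Proof of Theorem 4

Each $\Lambda_J(\eta)$ has mean one under $H_0$. Hence $E_0A\le N$ by (2.4), and the Type I error probability is at most $Ne^{-h_N}\to0$.

Under $H_1$, take $J$ as in (5.1). The three ranges of $\beta$ in (2.3) are open on the left. We can therefore fix $0<\delta\le\varepsilon/4$ so that $G=[\beta-2\delta,\beta-\delta]$ lies in the interior of the range containing $\beta$. We claim that for each fixed $\eta\in G$,

$$
\log\Lambda_J(\eta)\ge N^{\zeta+\varepsilon/4}\quad\text{w.h.p.}\tag{5.7}
$$

Granting this, Fubini's theorem and dominated convergence show that the expected measure of the set of $\eta\in G$ violating the inequality tends to zero. So w.h.p. the integral for $J$ in (3.1) is at least $\frac\delta2\exp(N^{\zeta+\varepsilon/4})$. Its weight is $\exp(-O(N^\zeta))$, because $r\le s_J$. Thus $\log A\ge\frac12N^{\zeta+\varepsilon/4}$ w.h.p., which proves the theorem.

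To prove (5.7), let $\alpha=N^{-\eta}$ and $\lambda=\pi_N/\alpha\ge N^{\varepsilon/2}$. Write

$$
\Lambda_J(\eta)=\prod_{n=1}^Nf(Y_n),\qquad f(u)=1+\alpha(e^{bu-b^2/2}-1).
$$

Since $s_J\sim N^\zeta$, we have $b\sim b_N(\eta,\zeta)$. Each formula in (2.3) gives $\lim b_N(\eta,\zeta)/b_N(\beta,\zeta)<1$, so $b\le\mu$ for large $N$. As $f$ is increasing, we may lower $\mu$ to $b$ in (5.1). The density of $Y_n$ relative to $\mathrm N(0,1)$ is then $1+\lambda(f-1)$.

*Cases 1 and 2.* Here $\eta<1-\zeta$. For $Z\sim\mathrm N(0,1)$, let

$$
V=E\frac{(f(Z)-1)^2}{f(Z)}=E\frac1{f(Z)}-1.
$$

We then have the identity

$$
E\frac1{f(Y_n)}=E\frac{1+\lambda(f(Z)-1)}{f(Z)}=1-(\lambda-1)V.\tag{5.8}
$$

Apply Lemma 3 with $(\eta,b)$ in place of $(\beta,\mu)$. By Cauchy–Schwarz, as in the Chapman–Robbins bound [5],

$$
\Delta^2=\big(E[f(Z)-1;\,Z\ge z]\big)^2\le V\,E[f(Z);\,Z\ge z]=V(t+\Delta).
$$

Hence $NV\ge N^{\zeta-o(1)}$. Markov's inequality for $1/\Lambda_J(\eta)$ and (5.8) now give

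$$
P\{\log\Lambda_J(\eta)<N^{\zeta+\varepsilon/4}\}\le\exp\{N^{\zeta+\varepsilon/4}-(\lambda-1)NV\}\to0.
$$

*Case 3.* Here $b^2\sim N^{\eta+\zeta-1}$ is a positive power of $N$. For large $N$, we have $f\ge1-\alpha\ge e^{-2\alpha}$ everywhere, and $f\ge\alpha e^{b^2/2}\ge e^{b^2/3}$ on $[b,\infty)$. By (5.2), w.h.p.

$$
\log\Lambda_J(\eta)\ge N\pi_Nb^2/12-2N\alpha\sim\lambda N^\zeta/12,
$$

where we used $N\alpha\le N^\zeta$. This gives (5.7). ∎

## Appendix A: Properties of the scanning sets

A member of $B_r$ has at most $T/d_r\le e^r(r\vee\nu)^{1/2}$ possible left endpoints, and at most $Te^{1-r}/d_r\le e(r\vee\nu)^{1/2}$ possible lengths. Since $r\vee\nu\le Nr$, (2.4) follows.

Property (2.5) is trivial for $T=1$. Otherwise let $r=\lfloor\log(eT/\ell)\rfloor$, so that $Te^{-r}<\ell\le Te^{1-r}$. This level belongs to the refined scan, and to the original scan when $\ell\ge3$. Under (D) we have $\kappa:=(r\vee\nu)^{-1/2}\to0$. Also, both $d_r-1$ and $d_{r+1}-1$ are at most $\kappa\ell$.

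Move the endpoints of the signal interval inward to the nearest multiples of $d_r$. This shortens it by at most $2\kappa\ell$. If the new length exceeds $Te^{-r}$, the new interval is in $B_r$.

If not, move the endpoints inward again, to multiples of $d_{r+1}$. The length is now at most $Te^{-r}$ and at least $(1-4\kappa)\ell$, which exceeds $Te^{-r-1}$ for large $N$. So the interval is in $B_{r+1}$. This second step arises only if $d_r>1$. In that event $Te^{-r}\ge1/\kappa\ge e$, so $r+1\le\log T$ and the level $r+1$ belongs to both scans.

## Appendix B: Two degenerate situations

*A signal that fills the sequence.* Let $q=2$, $T=\lceil e^{N-1}\rceil$, $\ell^{(1)}=T-1$ and $\ell^{(2)}=1$, so that $\zeta^{(1)}=0$ and $\zeta^{(2)}=1$. With $\beta^{(2)}=\frac12$ and $\varepsilon^{(2)}=\frac14$, the second signal lies below the boundary, having $\mu_N^{(2)}=N^{1/4}$ and $\pi_N^{(2)}=N^{-3/4}$. It can only occur at $t=1$ or $t=T$. The test that rejects when $\max_n(X_{n1}\vee X_{nT})>\log N$ is therefore consistent at all locations. Hence the extra assumption in Theorem 1 cannot simply be dropped.

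*The original scan at extreme lengths.* Let $q=1$ and $T=\ell=3$, so that $\zeta=0$. The original scan consists of the single interval $(0,2]$. Take $\beta=\frac34$, $\mu_N=b_N(\beta,0)$ and $\pi_N=N^{-\beta+\varepsilon}$ with $0<\varepsilon<\frac1{12}$. The affected scores on $(0,2]$ have mean $\mu$ with $\mu^2=\frac23\log(1+N^{1/2})$. The inequality in (4.1) holds for any mean and fraction, and it bounds the divergence of the $N$ scores by

$$
N\pi_N^2(e^{\mu^2}-1)\le N^{2\varepsilon-1/6}\to0.
$$

By Lemma 1 with $M=1$, no test based on these scores is consistent. Thus Theorems 2–4 fail for the original scan at $\zeta=0$.

At the other extreme, for $T\ge3$ every interval of the original scan is longer than $Te^{-\lfloor\log T\rfloor}\in[1,e)$. The scan then contains no subinterval of a signal of length 1, and for some $T$ none of a signal of length 2. So the approximation property (2.16) of [4], on which the proofs there rely, is unavailable at these lengths. The refined scan removes both defects.
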